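# A Short Soundness Proof for Almost Fair Simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simulation between Büchi automata is a valid proof technique only if it implies language inclusion. This implication is awkward to establish when the simulation and both languages are defined by alternating fixed points. Correnson, Kuhn and Finkbeiner prove it for *repeated delay simulation*, the most permissive of their almost fair simulations, by a coinduction and three inductions in a prescribed order, with the details left to a Rocq development. In this paper, we give a complete proof in under a page. We introduce one auxiliary relation, which asks the right-hand automaton for a single further visit to an accepting state, and show that it absorbs the operators from which the simulation is built. Soundness then follows from three inclusions. No induction is nested in another, and the automata may be infinite and infinitely branching. The same lemma yields the soundness of fair similarity in a few more lines.

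## 1 Introduction

A proof by simulation compares two systems one transition at a time. For Büchi automata, matching transitions is not enough: if the left-hand automaton visits accepting states infinitely often, the right-hand one must do so too. Fairness-preserving simulations add this guarantee [5, 6]. In a proof assistant, they are naturally expressed by mixing least and greatest fixed points.

Correnson, Kuhn and Finkbeiner [2] develop a family of such relations for interactive verification, culminating in *repeated delay simulation*. Their final theorem states that this relation implies language inclusion, and it subsumes their other soundness theorems. Its proof is a coinduction on the right-hand language together with three inductions: on the initial waiting phase, on the left-hand language, and on the search for a right-accepting state. The paper gives this outline and refers to its Rocq development for the details, which it describes as tedious.

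In this paper, we show that most of this structure can be avoided. The two inductive phases of the simulation are instances of one operator, and that operator has no effect on a suitably chosen goal. Our contributions are the following:

1. We define a *one-round relation* and prove its closure properties (Lemma 3.3). The lemma does not mention any particular notion of simulation, and it contains the only argument that follows a derivation step by step.
2. We deduce the soundness of repeated delay simulation, exactly as stated in [2], from three inclusions (Theorem 3.4). The proof needs no runs, strategies or ranks, and uses neither choice nor excluded middle.
3. We obtain the other language inclusion theorems of [2], and the soundness of fair similarity, with almost no further work (Section 4).

## 2 Preliminaries

We follow the definitions of [2], but give names to the operators that occur in them.

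### 2.1 Induction and Coinduction

By Tarski's theorem [9], a monotone map $F$ on the subsets of a set has a least fixed point $\mu F$ and a greatest fixed point $\nu F$, and

$$
F(X)\subseteq X \implies \mu F\subseteq X \quad \text{(induction)},\qquad
X\subseteq F(X) \implies X\subseteq \nu F \quad \text{(coinduction)}.
$$

In particular, $\mu F$ and $\nu F$ are monotone in $F$. We use no other external result.

### 2.2 Büchi Automata

A Büchi automaton has states $\mathcal S$, events $\mathcal E$, accepting states $\mathcal F\subseteq\mathcal S$, and transitions $s\xrightarrow{e}s'$. Initial states play no role here. We make no finiteness assumption, and states may have no successor.

**Definition 2.1 (Language).** For $Z\subseteq\mathcal S\times\mathcal E^\omega$, let $\mathsf{round}(Z)$ be the least set closed under the rules

$$
\frac{s\xrightarrow{e}s'\qquad (s',\tau)\in\mathsf{round}(Z)}{(s,e\cdot\tau)\in\mathsf{round}(Z)}\ \text{(Move)}
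\qquad\quad
\frac{s\in\mathcal F\qquad s\xrightarrow{e}s'\qquad (s',\tau)\in Z}{(s,e\cdot\tau)\in\mathsf{round}(Z)}\ \text{(Accept)}
$$

The language is $\mathcal L\triangleq\nu Z.\,\mathsf{round}(Z)$, and $\mathcal L(s)\triangleq\{\tau\mid(s,\tau)\in\mathcal L\}$.

Informally, a round reads a finite prefix of the word, leaves an accepting state, and lands in $Z$. Since $\mathcal L=\mathsf{round}(\mathcal L)$, every element of $\mathcal L$ has a finite derivation by these rules with $Z=\mathcal L$. Both rules then have the premise $(s',\tau)\in\mathcal L$, so

$$
e\cdot\tau\in\mathcal L(s)\implies \exists\, s\xrightarrow{e}s'.\ \tau\in\mathcal L(s'). \tag{1}
$$

### 2.3 Simulation Steps

Fix two automata over the same events, indexed by $1$ (left) and $2$ (right). For $X\subseteq\mathcal S_1\times\mathcal S_2$, define

$$
\begin{aligned}
\mathsf{simF}(X)&\triangleq\{(s_1,s_2)\mid \forall e.\ \forall s_1\xrightarrow{e}s_1'.\ \exists s_2\xrightarrow{e}s_2'.\ (s_1',s_2')\in X\},\\
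\mathsf{fin}(X)&\triangleq\{(s_1,s_2)\in\mathsf{simF}(X)\mid s_2\in\mathcal F_2\},\\
\mathsf{skip}(X)&\triangleq\{(s_1,s_2)\in\mathsf{simF}(X)\mid s_1\notin\mathcal F_1\},\\
\mathsf{wait}(X)&\triangleq\mu Y.\ X\cup\mathsf{simF}(Y).
\end{aligned}
$$

All four operators are monotone, and $X\subseteq\mathsf{wait}(X)$. We call a relation $D$ *sound* if $\mathcal L(s_1)\subseteq\mathcal L(s_2)$ for all $(s_1,s_2)\in D$.

## 3 Repeated Delay Simulation

### 3.1 Two Phases, One Operator

Repeated delay simulation cycles through three phases. Phase W ignores accepting states for a while. Phase L proceeds as long as the left-hand state is not accepting. Phase R must reach a right-accepting state, after which phase W starts again.

**Definition 3.1 (Repeated Delay Simulation [2, Section 5.3]).**

$$
\begin{aligned}
\mathsf{fsim}^{\mathsf W}(X)&\triangleq\mu Y.\ X\cup\mathsf{simF}(Y),\\
\mathsf{fsim}^{\mathsf R}(X)&\triangleq\mu Y.\ \mathsf{fin}(\mathsf{fsim}^{\mathsf W}(X))\cup\mathsf{simF}(Y),\\
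\mathsf{fsim}^{\mathsf L}&\triangleq\nu X.\ \mathsf{fsim}^{\mathsf R}(X)\cup\mathsf{skip}(X),\\
\mathsf{fsim}_{\mathsf{rdelay}}&\triangleq\mathsf{fsim}^{\mathsf W}(\mathsf{fsim}^{\mathsf L}).
\end{aligned}
$$

Both inductive phases are instances of $\mathsf{wait}$. Indeed, by definition, $\mathsf{fsim}^{\mathsf W}(X)=\mathsf{wait}(X)$ and $\mathsf{fsim}^{\mathsf R}(X)=\mathsf{wait}(\mathsf{fin}(\mathsf{wait}(X)))$. Unfolding $\mathsf{fsim}^{\mathsf L}$ once, we see that $D=\mathsf{fsim}_{\mathsf{rdelay}}$ and $L=\mathsf{fsim}^{\mathsf L}$ satisfy

$$
D=\mathsf{wait}(L),\qquad L=\mathsf{wait}(\mathsf{fin}(D))\cup\mathsf{skip}(L). \tag{2}
$$

These two equations are all we need to know about the simulation.

### 3.2 The One-Round Relation

It is tempting to read (2) from the inside out, proving the soundness of $\mathsf{fin}(D)$, then of $L$, then of $D$. This is circular, because the first step already needs the soundness of $D$. To break the circle, we ask the right-hand automaton to complete only *one round* and return to $D$.

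**Definition 3.2 (One-Round Relation).** For $D\subseteq\mathcal S_1\times\mathcal S_2$, let

$$
\begin{aligned}
C_D&\triangleq\{(s_2,\tau)\mid\exists s_1.\ (s_1,s_2)\in D\ \wedge\ \tau\in\mathcal L(s_1)\},\\
U_D&\triangleq\{(s_1,s_2)\mid\forall\tau\in\mathcal L(s_1).\ (s_2,\tau)\in\mathsf{round}(C_D)\},
\end{aligned}
$$

where $\mathsf{round}$ refers to the right-hand automaton.

**Lemma 3.3.** *Let $D$ and $X$ be arbitrary relations, and write $U=U_D$.*

- **(a)** $\mathsf{simF}(U)\cup\mathsf{fin}(D)\subseteq U$.
- **(b)** *If $X\subseteq U$, then $\mathsf{wait}(X)\subseteq U$.*
- **(c)** *If $X\subseteq U\cup\mathsf{skip}(X)$, then $X\subseteq U$.*
- **(d)** *If $D\subseteq U$, then $D$ is sound.*

*Proof.* Write $C=C_D$.

(a) Let $(s_1,s_2)\in\mathsf{simF}(U)\cup\mathsf{fin}(D)$ and $e\cdot\tau\in\mathcal L(s_1)$. By (1), there is a transition $s_1\xrightarrow{e}s_1'$ with $\tau\in\mathcal L(s_1')$. If $(s_1,s_2)\in\mathsf{simF}(U)$, it is matched by some $s_2\xrightarrow{e}s_2'$ with $(s_1',s_2')\in U$. Then $(s_2',\tau)\in\mathsf{round}(C)$, and (Move) applies. If $(s_1,s_2)\in\mathsf{fin}(D)$, then $s_2\in\mathcal F_2$ and the transition is matched by some $s_2\xrightarrow{e}s_2'$ with $(s_1',s_2')\in D$. Then $(s_2',\tau)\in C$, and (Accept) applies. In both cases $(s_2,e\cdot\tau)\in\mathsf{round}(C)$.

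(b) By (a), $X\cup\mathsf{simF}(U)\subseteq U$, and $\mathsf{wait}(X)$ is the least relation with this property.

(c) We show, by induction on the derivation of $(s_1,e\cdot\tau)\in\mathcal L=\mathsf{round}(\mathcal L)$ in the left-hand automaton, that $(s_2,e\cdot\tau)\in\mathsf{round}(C)$ for every $s_2$ with $(s_1,s_2)\in X$. If $(s_1,s_2)\in U$, this holds by definition of $U$. If $(s_1,s_2)\in\mathsf{skip}(X)$, then $s_1\notin\mathcal F_1$. The derivation therefore ends with (Move), applied to a transition $s_1\xrightarrow{e}s_1'$ and a shorter derivation of $(s_1',\tau)$. This transition is matched by some $s_2\xrightarrow{e}s_2'$ with $(s_1',s_2')\in X$. The induction hypothesis gives $(s_2',\tau)\in\mathsf{round}(C)$, and (Move) concludes.

(d) The inclusion $D\subseteq U$ says exactly that $C\subseteq\mathsf{round}(C)$. By coinduction $C\subseteq\mathcal L$, which says exactly that $D$ is sound. ∎

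### 3.3 Soundness

With $U_D$ as the goal, we can read (2) from the inside out after all.

**Theorem 3.4 (Soundness).** $(s_1,s_2)\in\mathsf{fsim}_{\mathsf{rdelay}}\implies\mathcal L(s_1)\subseteq\mathcal L(s_2)$.

*Proof.* Let $D$ and $L$ be as in (2), and let $U=U_D$. We apply Lemma 3.3.

1. By (a) and (b), $\mathsf{wait}(\mathsf{fin}(D))\subseteq U$.
2. Hence $L\subseteq U\cup\mathsf{skip}(L)$ by (2), and so $L\subseteq U$ by (c).
3. Hence $D=\mathsf{wait}(L)\subseteq U$ by (b).

By (d), $D$ is sound. ∎

**Example 1.** We follow the three steps on the scheduler of [2, Section 5.3]. The left-hand automaton has $\mathcal F_1=\{q_1\}$ and transitions

$$
q_0\xrightarrow{\mathtt{schedule}}q_1\xrightarrow{\mathtt{init}}q_2\xrightarrow{\mathtt{done}}q_0,\qquad q_2\xrightarrow{\mathtt{work}}q_2 .
$$

The right-hand automaton has $\mathcal F_2=\{r_1\}$. It moves from $r_0$ to $r_1$ on $\mathtt{done}$, stays in $r_0$ on all other events, and returns from $r_1$ to $r_0$ on every event.

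Let $X=\{(q_0,r_1),(q_2,r_0)\}$. Then $\mathsf{wait}(X)$ contains $(q_1,r_0)$ and $(q_0,r_0)$. Moreover, $(q_0,r_1)\in\mathsf{fin}(\mathsf{wait}(X))$ and $(q_2,r_0)\in\mathsf{skip}(X)$. By coinduction $X\subseteq L$, so all four pairs lie in $D$.

Step 1 places $(q_0,r_1)$ in $U$. Step 2 adds $(q_2,r_0)$, using that no accepted word lets the scheduler $\mathtt{work}$ forever. Step 3 adds $(q_1,r_0)$ and $(q_0,r_0)$. ∎

## 4 Other Notions of Simulation

### 4.1 The Remaining Almost Fair Simulations

In our notation, the other relations of [2] are

$$
\begin{aligned}
\mathsf{fsim}_{\mathsf{direct}}&=\nu X.\ \mathsf{fin}(X)\cup\mathsf{skip}(X), &
\mathsf{fsim}_{\mathsf{rb}}&=\nu X.\ \mathsf{wait}(\mathsf{fin}(X)),\\
\mathsf{fsim}_{\mathsf{delay}}&=\nu X.\ \mathsf{wait}(\mathsf{fin}(X))\cup\mathsf{skip}(X), &
\mathsf{fsim}_{\mathsf{2delay}}&=\mathsf{wait}(\mathsf{fsim}_{\mathsf{delay}}).
\end{aligned}
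$$

For direct simulation, we have read the condition $s_1\in\mathcal F_1\Rightarrow s_2\in\mathcal F_2$ classically, as a disjunction. The traces of an automaton are given by $\mathit{Traces}\triangleq\nu T.\,\{(s,e\cdot\tau)\mid\exists s\xrightarrow{e}s'.\ (s',\tau)\in T\}$.

**Corollary 4.1.** *All four relations are sound. Moreover, $(s_1,s_2)\in\mathsf{fsim}_{\mathsf{rb}}$ implies $\mathit{Traces}(s_1)\subseteq\mathcal L(s_2)$.*

*Proof.* Since $Y\subseteq\mathsf{wait}(Y)$ for all $Y$, the bodies of the three greatest fixed points are contained in $\mathsf{wait}(\mathsf{fin}(\mathsf{wait}(X)))\cup\mathsf{skip}(X)$. These three relations are therefore contained in $\mathsf{fsim}^{\mathsf L}$. Hence all four are contained in $\mathsf{wait}(\mathsf{fsim}^{\mathsf L})=\mathsf{fsim}_{\mathsf{rdelay}}$, and Theorem 3.4 applies.

For the last claim, declare every left-hand state accepting. This does not change $\mathsf{fsim}_{\mathsf{rb}}$. In the modified automaton, (Accept) gives $\mathit{Traces}\subseteq\mathsf{round}(\mathit{Traces})$, so $\mathit{Traces}\subseteq\mathcal L$ by coinduction. The claim follows from the soundness of $\mathsf{fsim}_{\mathsf{rb}}$. ∎

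### 4.2 Fair Similarity

Lemma 3.3 also handles a third level of alternation. We define fair similarity by its usual triply nested fixed point (see [7, 10] for formulas of this kind).

**Definition 4.2 (Fair Similarity).** $\mathsf{fsim}\triangleq\nu Z.\,\mu Y.\,\nu X.\ \mathsf{fin}(Z)\cup\mathsf{simF}(Y)\cup\mathsf{skip}(X)$.

**Theorem 4.3 (Soundness).** $(s_1,s_2)\in\mathsf{fsim}\implies\mathcal L(s_1)\subseteq\mathcal L(s_2)$.

*Proof.* Let $D=\mathsf{fsim}$, $U=U_D$, and $N(Y)=\nu X.\ \mathsf{fin}(D)\cup\mathsf{simF}(Y)\cup\mathsf{skip}(X)$, so that $D=\mu N$. Unfolding $N(U)$ and using Lemma 3.3(a) gives $N(U)\subseteq U\cup\mathsf{skip}(N(U))$. By (c), $N(U)\subseteq U$. Hence $D=\mu N\subseteq U$, and (d) concludes. ∎

## 5 Related Work

### 5.1 Soundness of Fairness-Preserving Simulations

The closest work is that of Correnson, Kuhn and Finkbeiner [2], to whom Definition 3.1 and the statements of Theorem 3.4 and Corollary 4.1 are due. We keep two ingredients of their outline: the coinduction on the right-hand language, and the induction on the left-hand one. Here they appear separately, as parts (d) and (c) of Lemma 3.3, and neither refers to the phases of a simulation. Their two inductions on the simulation are replaced by the one-line part (b). We also never need to show that the relation is preserved by transitions, an auxiliary lemma in their proof for delay simulation.

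The same authors have since given a deductive system that is sound and complete for fair similarity [3]. Its proofs rest on a new technique, nested parameterized coinduction. Theorem 4.3 needs only Tarski's two principles, but it concerns the relation alone and says nothing about that deductive system. Our comparison is based on the text of [2] and the abstract of [3], not on their Rocq developments.

Henzinger, Kupferman and Rajamani [6] define fair simulation by a game, and Etessami, Wilke and Schuller [5] treat fair and delayed simulation as parity games. With such a definition, soundness is immediate: one plays the winning strategy against an accepting run. To apply this argument to Definition 3.1, however, one must first extract a winning strategy from the fixed points and translate Definition 2.1 into runs. Our proof needs neither step.

Kesten, Piterman and Pnueli [7] compute fair simulation with a triply nested $\mu$-calculus formula. Urabe and Hasuo [10] prove the soundness of a fixed-point definition that allows infinite state spaces, using coalgebraic trace semantics and ordinal progress measures. Their results also cover tree automata and probabilistic automata, which we do not consider. Theorem 4.3 is thus a known statement with a short proof.

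### 5.2 Reasoning about Fixed Points

The tools we use are classical. Part (b) of Lemma 3.3 is Park's fixed-point induction [8]. The map $D\mapsto C_D$ is the lower adjoint of a Galois connection, and $U_D$ is obtained by applying the upper adjoint to $\mathsf{round}(C_D)$. Transferring fixed points along Galois connections is standard in abstract interpretation [4], and Baldan, König and Padoan [1] develop it for systems of mixed fixed-point equations. Our contribution is the choice of $U_D$, together with the observation that its closure properties account for every phase of the simulation.

## 6 Conclusion and Future Work

We gave a short, self-contained proof that repeated delay simulation implies language inclusion for arbitrary Büchi automata. Once the goal is weakened to a single round of the right-hand automaton, waiting has no effect on it, and one induction on the left-hand language does the remaining work. We have not mechanized the proof, and doing so is a natural next step. Since Lemma 3.3 is independent of the simulation, a single formal proof of it could serve all the relations considered here.
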